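\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}

\title{A short proof of asymptotic stability of small solitons
for 2D nonlinear Schr\"odinger equations with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mizumachi proved that small $H^1$ solutions of
$$iu_t+\Delta u=Vu\pm|u|^{p-1}u,\qquad x\in\R^2,\quad p\ge3,$$
split into a solitary wave and radiation, provided that $-\Delta+V$ has
one negative eigenvalue and is regular at zero energy. We give a short
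proof that rests on one linear estimate, at the level of $L^2$.
Convergence in $H^1$ follows by applying that estimate to time increments
of the radiation. The proof needs no regularity of $V$, and only the decay
$|V(x)|\lesssim\la x\ra^{-\sigma}$ with $\sigma>2$.
\end{abstract}

\section{Introduction}
\label{sec:1}
This paper concerns the large time behavior of small solutions of
\begin{equation}
\label{eq:NLS}
\left\{
\begin{aligned}
& iu_t+\Delta u=Vu+f(u),\qquad (t,x)\in\R\times\R^2,\\
& u(0)=u_0\in H^1(\R^2).
\end{aligned}\right.
\end{equation}
Here $V$ is real and bounded, $f(u)=\alpha|u|^{p-1}u$, $\alpha=\pm1$ and
$p\ge3$. The problem has a unique maximal solution, which is continuous
in $H^1$ and $C^1$ in $H^{-1}$. It exists as long as its $H^1$ norm stays
bounded, and it conserves
\begin{equation}
\label{eq:cons}
H(u)=\int_{\R^2}\Bigl(|\nabla u|^2+V|u|^2
+\frac{2\alpha}{p+1}|u|^{p+1}\Bigr)dx,\qquad N(u)=\int_{\R^2}|u|^2dx
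\end{equation}
(see \cite[Section 4.3]{Caz}).

For localized data, the asymptotic stability of small solitary waves goes
back to Soffer and Weinstein \cite{SW1,SW2}; see also Pillet and Wayne
\cite{PW} and, in the plane, Kirr and Zarnescu \cite{KZ}. Gustafson,
Nakanishi and Tsai \cite{GNT} treated $H^1$ data in three dimensions by
means of the endpoint Strichartz estimate. Mizumachi \cite{Mi1,Mi2}
reached dimensions one and two by using local smoothing in its place.

The proof in \cite{Mi2} imposes orthogonality conditions, shows that the
resulting modulation equations are integrable in time, and closes a
bootstrap for five quantities at the level of $H^1$. Its linear part uses
the boundedness of two Bessel transforms, the threshold expansion of the
perturbed resolvent \cite{JN,Sch}, and Schlag's $L^1$--$L^\infty$
estimate \cite{Sch}. Parts of this scheme have since been shortened in
related problems (see the survey \cite{CM1}). Cuccagna and Tarulli
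\cite{CT}, working on the lattice, observed that Kato's smoothing theory
\cite{K66} is sufficient. Cuccagna and Maeda \cite{CM2}, working in
$\R^3$, deduce the convergence of the amplitude from conservation of
mass. We use both ideas. These two papers still impose orthogonality
conditions that depend on the soliton, and they obtain Strichartz
estimates from the $L^p$ theory of the perturbed operator.

The proof below dispenses with those conditions, with the $L^p$ theory and
the threshold expansion of the perturbed operator, and with all space-time
estimates of derivatives. It has three parts.
\begin{itemize}
\item We use the explicit coordinates of \cite{PW,KZ}. The radiation $v$
then lies in the continuous spectral subspace of $L=-\Delta+V$, and one
inequality for one norm gives scattering in $L^2$.
\item The increment $v(t+h)-v(t)$ obeys the same inequality up to an error
$O(h)$. Since $H^1$ is characterized by the size of $(e^{-ihL}-1)w$,
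scattering in $H^1$ follows by dominated convergence. Trading space
derivatives for time derivatives or time differences is a device from the
local Cauchy theory (Kato \cite{K87}, Pecher \cite{Pe}). We have not seen
it applied to this problem.
\item The linear estimate follows from a uniform resolvent bound and the
free Strichartz estimate, by the methods of Kato \cite{K66} and of
Rodnianski and Schlag \cite{RoS}. For faster decaying potentials, the
bound near zero energy is contained in the expansions of
\cite{Mu,JN,Sch}. We prove it directly, by making the divergent term of
the free resolvent an additional unknown, as in a Grushin problem
\cite{SZ}.
\end{itemize}
Besides textbook facts, we quote three classical results: the free
Strichartz estimate, the Christ--Kiselev lemma, and the limiting
absorption principle at positive energies. They are stated in
Section~\ref{sec:4}. No result of \cite{Mi2} is used.

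Section~\ref{sec:2} constructs the solitary waves and states the theorem
and the linear estimate. The theorem is deduced from that estimate in
Section~\ref{sec:3}, and the estimate is proved in Section~\ref{sec:4}.

We close with notation. We write $\la x\ra=(1+|x|^2)^{1/2}$,
$\la w_1,w_2\ra=\int_{\R^2}w_1\overline{w_2}\,dx$, and
$$\|w\|_{L^{2,s}}=\|\la x\ra^sw\|_{L^2},\qquad
\|w\|_{H^{m,s}}=\|\la x\ra^sw\|_{H^m}.$$
The bounded operators from $Z_1$ to $Z_2$ form the space $B(Z_1,Z_2)$.
For a map on $\C=\R^2$, $D$ denotes the real derivative. Constants implied
by $\lesssim$ and $\simeq$ depend only on $V$, $p$ and the exponent
$\sigma$ below.

\section{The main result and preliminaries}
\label{sec:2}
Throughout, $V$ is a real measurable function with the following
properties.
\begin{itemize}
\item[(H1)] $|V(x)|\le C\la x\ra^{-\sigma}$ for some $\sigma>2$.
\item[(H2)] The negative spectrum of $L=-\Delta+V$ is a single eigenvalue
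$E_*$.
\item[(H3)] Zero is a regular point of $L$ (Definition~\ref{def:NR}).
\end{itemize}
Hypotheses (H2) and (H3) are those of \cite{Mi2}, where (H1) is replaced
by the stronger assumption that $\sigma>3$, $V\in C^1$ and
$\nabla V\in L^\infty$. We fix
$$s=\sigma/2>1,$$
so that $\la x\ra^{-s}\in L^2$ and $V\in B(L^{2,-s},L^{2,s})$.

The lowest eigenvalue of a Schr\"odinger operator with bounded potential
vanishing at infinity is simple and has a positive eigenfunction
\cite[Section XIII.12]{RS}. Let $\phi_*>0$ satisfy $L\phi_*=E_*\phi_*$ and
$\|\phi_*\|_{L^2}=1$, and put $P_cw=w-\la w,\phi_*\ra\phi_*$.
A solitary wave is a solution $e^{-iEt}\phi$ of \eqref{eq:NLS}, so that
\begin{equation}
\label{eq:B}
L\phi+f(\phi)=E\phi.
\end{equation}
The next proposition is standard (compare \cite{SW1,PW}). We include a
proof.

\begin{proposition}
\label{prop:1}
On some disc $\{z\in\C:|z|\le r_0\}$ there are $C^2$ maps
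$z\mapsto Q(z)\in H^{2,s}$ and $z\mapsto E(z)\in(-\infty,0)$ such that
$(Q(z),E(z))$ solves \eqref{eq:B} and
$$\la Q(z),\phi_*\ra=z,\quad Q(e^{i\theta}z)=e^{i\theta}Q(z),\quad
E(z)=E(|z|)=E_*+O(|z|^{p-1}).$$
The functions $\alpha E(r)$ and $\|Q(r)\|_{L^2}$ are strictly increasing
on $[0,r_0]$. Moreover $Q(0)=0$, and $Q(r)>0$ for $r>0$.
\end{proposition}

\begin{proof}
The kernel of $(-\Delta-E_*)^{-1}$ and its gradient are integrable against
$\la x\ra^s$, so $-\Delta-E_*:H^{2,s}\to L^{2,s}$ is an isomorphism. In
particular $\phi_*=-(-\Delta-E_*)^{-1}V\phi_*\in H^{2,s}$. For real
$\mu,e$ and real-valued $\psi\in H^{2,s}$, consider
\begin{equation}
\label{eq:psi}
(L-e)\psi+\mu|\psi|^{p-1}\psi=0,\qquad \la\psi,\phi_*\ra=1.
\end{equation}
Since $H^{2,s}\subset L^\infty$, the left sides define a $C^2$ map into
$L^{2,s}\times\R$. Its derivative in $(\psi,e)$ at
$(\mu,\psi,e)=(0,\phi_*,E_*)$ is
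$$(w,a)\mapsto\bigl((L-E_*)w-a\phi_*,\ \la w,\phi_*\ra\bigr).$$
This operator is injective because $E_*$ is simple. It is also a compact
perturbation of the isomorphism $(w,a)\mapsto((-\Delta-E_*)w,a)$, so it is
invertible. The implicit function theorem gives a locally unique $C^2$
curve $(\psi_\mu,e_\mu)$ of solutions. By the min-max principle, $e_\mu$
is the lowest eigenvalue of $L+\mu|\psi_\mu|^{p-1}$ for small $\mu$, so
$\psi_\mu>0$. Pairing \eqref{eq:psi} with $\phi_*$ gives
$e_\mu=E_*+\mu\la\psi_\mu^p,\phi_*\ra$, whence $\pd_\mu e_\mu>0$ near
$\mu=0$.

Now set $Q(z)=z\psi_\mu$ and $E(z)=e_\mu$ with $\mu=\alpha|z|^{p-1}$,
which is a $C^2$ function of $z$ because $p\ge3$. As
$\pd_r\|Q(r)\|_{L^2}=1+O(r^{p-1})$, all the assertions hold for small
$r_0$.
\end{proof}

We label these bound states by their frequency: $\phi_{E(r)}:=Q(r)$ for
$0\le r\le r_0$.

\begin{theorem}
\label{thm1}
Let $p\ge3$ and let {\rm(H1)--(H3)} hold. There is an $\eps_0>0$ with the
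following property. If $\|u_0\|_{H^1}<\eps_0$, then the solution of
\eqref{eq:NLS} is global, and
$$\lim_{t\to\infty}\|u(t)-e^{i\theta(t)}\phi_{E_+}-e^{-itL}v_+\|_{H^1}=0$$
for some $E_+<0$, some real $C^1$ function $\theta$ and some
$v_+\in P_cH^1$. In addition,
$|E_+-E_*|^{1/(p-1)}+\|v_+\|_{H^1}\lesssim\|u_0\|_{H^1}$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Mi2}. Indeed, the bound states
used there satisfy $r:=\la\phi_E,\phi_*\ra\to0$ and $\phi_E/r\to\phi_*$ in
$H^{1,s}$ as $E\to E_*$. By \eqref{eq:B} the convergence also holds in
$H^{2,s}$, so they coincide with ours by local uniqueness in
\eqref{eq:psi}. In both statements the endpoint $\phi_{E_*}=0$ must be
allowed, as the case $u_0=0$ shows.
\end{remark}

Let $\eps=\|u_0\|_{H^1}$ be small. We may assume $\eps>0$. Conservation of
\eqref{eq:cons} and the Sobolev inequality give
$\|u(t)\|_{H^1}^2\lesssim\eps^2+\|u(t)\|_{H^1}^{p+1}$. By continuity,
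$\|u(t)\|_{H^1}\lesssim\eps$, and $u$ is global. We can therefore define,
for all $t$,
\begin{equation}
\label{eq:dec}
z=\la u,\phi_*\ra,\qquad v=u-Q(z),\qquad g=f(Q(z)+v)-f(Q(z)).
\end{equation}
Then $v\in C(\R;P_cH^1)$, $z\in C^1(\R)$ and
$i\dot z=E_*z+\la f(u),\phi_*\ra$. Hence
\begin{equation}
\label{eq:apriori}
|z(t)|+|\dot z(t)|+\|v(t)\|_{H^1}+\|g(t)\|_{L^2}\lesssim\eps.
\end{equation}

Pairing \eqref{eq:B} with $\phi_*$, we can rewrite the equation for $z$ as
$i\dot z=E(z)z+\la g,\phi_*\ra$. Differentiating
$Q(e^{i\theta}z)=e^{i\theta}Q(z)$ gives $DQ(z)[iz]=iQ(z)$. Thus
$$i\pd_tQ(z)=E(z)Q(z)-iDQ(z)[i\la g,\phi_*\ra].$$
We subtract this from \eqref{eq:NLS} and use \eqref{eq:B} to get
\begin{equation}
\label{eq:v}
iv_t=Lv+F,\qquad F=\Pi(z)g,\qquad \Pi(z)w:=w+iDQ(z)[i\la w,\phi_*\ra].
\end{equation}
The real-linear operator $\Pi(z)$ takes values in $P_cL^2$, because
$\la DQ(z)[a],\phi_*\ra=a$ for $a\in\C$. Since $Q$ is $C^2$, we have, in
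the norm of either $L^2$ or $L^{2,s}$,
\begin{equation}
\label{eq:Pi}
\|\Pi(z)w\|\lesssim\|w\|,\qquad
\|\Pi(z)w-\Pi(z')w\|\lesssim|z-z'|\,\|w\|.
\end{equation}
The embedding $H^2\subset L^\infty$ also gives the pointwise bounds
\begin{equation}
\label{eq:Q}
|Q(z)|\lesssim|z|\la x\ra^{-s},\qquad
|Q(z)-Q(z')|\lesssim|z-z'|\la x\ra^{-s}.
\end{equation}

On the time interval $(0,T)$, with $0<T\le\infty$, let
$$X_T=L^\infty_tL^2_x\cap L^3_tL^6_x\cap L^2_tL^{2,-s}_x,\qquad
Y_T=L^1_tL^2_x+L^2_tL^{2,s}_x.$$
We omit the subscript when $T=\infty$. Note that $|F_1|\le|F_2|$ implies
$\|F_1\|_{Y_T}\le\|F_2\|_{Y_T}$. The following is the only linear estimate
that we need.

\begin{lemma}
\label{lem:lin}
Let $w_0\in P_cL^2$, and let $F\in Y_T$ satisfy $P_cF=F$. Then the solution
$$w(t)=e^{-itL}w_0-i\int_0^te^{-i(t-\tau)L}F(\tau)\,d\tau$$
of $iw_t=Lw+F$ obeys $\|w\|_{X_T}\lesssim\|w_0\|_{L^2}+\|F\|_{Y_T}$,
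uniformly in $T$.
\end{lemma}

\section{Proof of Theorem \ref{thm1}}
\label{sec:3}
Put $W(t)=\eps\la x\ra^{-s}+|v(t)|$. Since $p\ge3$, we have
$W^{p-1}\lesssim\eps^2\la x\ra^{-2s}+|v|^{p-1}$. The H\"older and
Gagliardo--Nirenberg inequalities give
$$\||v|^{p-1}w\|_{L^2}\le\|v\|_{L^{3(p-1)}}^{p-1}\|w\|_{L^6}
\lesssim\|v\|_{H^1}^{p-3}\|v\|_{L^6}^2\|w\|_{L^6}.$$
We estimate $\eps^2\la x\ra^{-2s}w$ in $L^2_tL^{2,s}_x$ and $|v|^{p-1}w$ in
$L^1_tL^2_x$. In view of \eqref{eq:apriori}, this yields, for $h\ge0$,
\begin{equation}
\label{eq:mult}
\|W(\cdot+h)^{p-1}w\|_{Y_T}\lesssim
\bigl(\eps^2+\|v\|_{X_{T+h}}^2\bigr)\|w\|_{X_T}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: scattering in $L^2$.}
We have
\begin{equation}
\label{eq:g}
g=\int_0^1Df(Q(z)+\tau v)[v]\,d\tau,
\end{equation}
so $|g|\lesssim W^{p-1}|v|$ by \eqref{eq:apriori} and \eqref{eq:Q}. Apply
Lemma~\ref{lem:lin} to \eqref{eq:v}, and use \eqref{eq:Pi} and
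\eqref{eq:mult}. For finite $T$ this gives
$$\|v\|_{X_T}\lesssim\eps+\|g\|_{Y_T}
\lesssim\eps+\bigl(\eps^2+\|v\|_{X_T}^2\bigr)\|v\|_{X_T}.$$
Since $v\in C(\R;H^1)$, the norm $\|v\|_{X_T}$ is finite and continuous in
$T$, and it tends to $\|v(0)\|_{L^2}\lesssim\eps$ as $T\to0$. For small
$\eps$ it follows that
\begin{equation}
\label{eq:global}
\|v\|_X\lesssim\eps,\qquad \|g\|_Y+\|F\|_Y\lesssim\eps^3.
\end{equation}
Let $y(t)=e^{itL}v(t)$. Lemma~\ref{lem:lin}, with zero data and forcing
$\mathbf 1_{(t,\infty)}F$, shows that
$$\sup_{t'>t}\|y(t')-y(t)\|_{L^2}\lesssim
\|\mathbf 1_{(t,\infty)}F\|_Y\to0\qquad(t\to\infty).$$
Hence $y(t)$ converges in $L^2$ to some $v_+\in P_cL^2$.

\medskip
\emph{Step 2: scattering in $H^1$.}
For $0<h\le1$, write $\delta_hw(t)=w(t+h)-w(t)$ and
$W_h(t)=W(t)+W(t+h)$. By \eqref{eq:apriori} and \eqref{eq:Q},
$$|\delta_hz|\lesssim\eps h,\qquad |\delta_h(Q(z))|\lesssim hW_h.$$
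Since $|Df(a)-Df(b)|\lesssim(|a|+|b|)^{p-2}|a-b|$, formula \eqref{eq:g}
gives
\begin{align*}
|\delta_hg|&\lesssim W_h^{p-1}|\delta_hv|
+W_h^{p-2}\bigl(|\delta_h(Q(z))|+|\delta_hv|\bigr)|v|\\
&\lesssim W_h^{p-1}\bigl(|\delta_hv|+h|v|\bigr).
\end{align*}
Therefore, by \eqref{eq:Pi}, \eqref{eq:mult} and \eqref{eq:global},
$$\|\delta_hF\|_Y\lesssim\|\delta_hg\|_Y+\eps h\|g\|_Y
\lesssim\eps^2\bigl(\|\delta_hv\|_X+\eps h\bigr).$$
The function $\delta_hv$ solves $iw_t=Lw+\delta_hF$, and $\|\delta_hv\|_X$
is finite by \eqref{eq:global}. We apply Lemma~\ref{lem:lin} and absorb
the term $\eps^2\|\delta_hv\|_X$ to obtain
\begin{equation}
\label{eq:incr}
\sup_{t\ge0}\|\delta_hv(t)\|_{L^2}\le\|\delta_hv\|_X
\lesssim\|\delta_hv(0)\|_{L^2}+\eps h.
\end{equation}
By \eqref{eq:apriori} and \eqref{eq:Pi}, $\|F(t)\|_{L^2}\lesssim\eps$. So
Duhamel's formula on $[t,t+h]$ shows that
$\delta_hv(t)=(e^{-ihL}-1)v(t)+O(\eps h)$ in $L^2$, and \eqref{eq:incr}
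implies
\begin{equation}
\label{eq:dom}
\sup_{t\ge0}\|(e^{-ihL}-1)y(t)\|_{L^2}\lesssim
m(h):=\|(e^{-ihL}-1)v(0)\|_{L^2}+\eps h.
\end{equation}
Letting $t\to\infty$, we see that $v_+$ satisfies the same bound.

For $\lambda\in\R$,
$$1+\int_0^1|e^{-ih\lambda}-1|^2\frac{dh}{h^2}
=1+|\lambda|\int_0^{|\lambda|}\frac{4\sin^2(\tau/2)}{\tau^2}\,d\tau
\simeq1+|\lambda|.$$
As the form domain of $L$ is $H^1$, the spectral theorem gives
\begin{equation}
\label{eq:H1}
\|w\|_{H^1}^2\simeq\|w\|_{L^2}^2
+\int_0^1\|(e^{-ihL}-1)w\|_{L^2}^2\frac{dh}{h^2}
\end{equation}
for all $w\in L^2$, both sides being infinite when $w\notin H^1$. Taking
$w=v(0)$, we find $\int_0^1m(h)^2h^{-2}dh\lesssim\eps^2$. Taking $w=v_+$,
we then find $\|v_+\|_{H^1}\lesssim\eps$. Finally take $w=y(t)-v_+$. The
integrand in \eqref{eq:H1} tends to zero for each $h$ by Step~1, and it is
at most $Cm(h)^2h^{-2}$ by \eqref{eq:dom}. Dominated convergence gives
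\begin{equation}
\label{eq:scat}
\|v(t)-e^{-itL}v_+\|_{H^1}\simeq\|y(t)-v_+\|_{H^1}\to0\qquad(t\to\infty).
\end{equation}

\medskip
\emph{Step 3: convergence of the solitary wave.}
The function $t\mapsto\|v(t)\|_{L^{2,-s}}$ is square integrable on
$(0,\infty)$ by \eqref{eq:global} and uniformly continuous by
\eqref{eq:incr}, so it tends to zero. Hence $\la Q(z),v\ra\to0$, and
conservation of mass gives
$$\|Q(|z|)\|_{L^2}^2=N(u_0)-\|v\|_{L^2}^2-2\Re\la Q(z),v\ra
\to N(u_0)-\|v_+\|_{L^2}^2.$$
Since $\|Q(r)\|_{L^2}$ is continuous and strictly increasing in $r$,
$|z(t)|$ has a limit $r_+\lesssim\eps$. Put $E_+=E(r_+)<0$, so that
$|E_+-E_*|\lesssim\eps^{p-1}$. If $r_+=0$, let $\theta=0$. If $r_+>0$, the
$C^1$ function $z$ has no zeros for large $t$, and we choose a real
$\theta\in C^1(\R)$ with $z=|z|e^{i\theta}$ for large $t$. In both cases
$Q(z(t))-e^{i\theta(t)}\phi_{E_+}\to0$ in $H^1$. Together with
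\eqref{eq:dec} and \eqref{eq:scat}, this proves the theorem.
\end{proof}

\section{Dispersive estimates}
\label{sec:4}
Write $R(\zeta)=(L-\zeta)^{-1}$. The three results that we quote are as
follows.
\begin{itemize}
\item[(A)] \emph{Free Strichartz estimate} \cite[Theorem 2.3.3]{Caz}.
On $\R\times\R^2$,
$$\|e^{it\Delta}w_0\|_{L^3_tL^6_x}\lesssim\|w_0\|_{L^2}.$$
\item[(B)] \emph{Christ--Kiselev lemma} \cite{CK}, \cite[Lemma 3.1]{SmS}.
Let $Z_1$, $Z_2$ be Banach spaces, and let $K(t,\tau)\in B(Z_1,Z_2)$ be
continuous in $(t,\tau)$. Suppose that
$g\mapsto\int_0^\infty K(t,\tau)g(\tau)d\tau$ maps $L^2(0,\infty;Z_1)$ to
$L^3(0,\infty;Z_2)$ with norm $M$. Then
$g\mapsto\int_0^tK(t,\tau)g(\tau)d\tau$ does so with norm at most $CM$,
where $C$ is an absolute constant.
\item[(C)] \emph{Limiting absorption at positive energies}
\cite{K59}, \cite[Theorem 4.2 and Appendix A]{Ag}. If $V$ is real and
$|V|\le C\la x\ra^{-\sigma}$ with $\sigma>1$, then $L$ has no positive
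eigenvalues, and for all $s>1/2$ and $\delta>0$,
$$\sup_{\Re\zeta\ge\delta,\ \Im\zeta\ne0}
\|R(\zeta)\|_{B(L^{2,s},L^{2,-s})}<\infty.$$
\end{itemize}
Statement (C) gives no information at zero energy, where the free
resolvent in the plane is unbounded. The next lemma covers that point.

\begin{lemma}
\label{lem:res}
Under {\rm(H1)--(H3)},
$\displaystyle\sup_{\Im\zeta\ne0}
\|R(\zeta)P_c\|_{B(L^{2,s},L^{2,-s})}<\infty$.
\end{lemma}

We take this for granted for the moment and derive the linear estimate.

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Extending $F$ by zero, we may take $T=\infty$. For
$g\in L^2(0,\infty;L^{2,s})$, set
$\Gamma g(t)=\int_0^te^{-i(t-\tau)L}P_cg(\tau)d\tau$. If $\Im\zeta>0$, then
$$\int_0^\infty e^{i\zeta t}\Gamma g(t)\,dt
=-iR(\zeta)P_c\int_0^\infty e^{i\zeta t}g(t)\,dt.$$
Apply Plancherel's theorem on the line $\Im\zeta=\kappa$, use
Lemma~\ref{lem:res}, and let $\kappa\downarrow0$. The result is
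$\|\Gamma g\|_{L^2_tL^{2,-s}_x}\lesssim\|g\|_{L^2_tL^{2,s}_x}$.
Consequently, for every $t>0$,
$$\Bigl\|\int_0^te^{i\tau L}P_cg(\tau)\,d\tau\Bigr\|_{L^2}^2
=\|\Gamma g(t)\|_{L^2}^2
=2\Re\int_0^t\la g,\Gamma g\ra\,d\tau\lesssim\|g\|_{L^2_tL^{2,s}_x}^2.$$
By duality, $\|e^{-itL}P_c\varphi\|_{L^2_tL^{2,-s}_x}\lesssim
\|\varphi\|_{L^2}$ for all $\varphi\in L^2$. With Minkowski's inequality,
this also controls forcing terms in $L^1_tL^2_x$. We have thus shown that
\begin{equation}
\label{eq:kato}
\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^2_tL^{2,-s}_x}
\lesssim\|w_0\|_{L^2}+\|F\|_Y.
\end{equation}

For the $L^3_tL^6_x$ norm we use the free flow. For a Schwartz function
$\varphi$, polar coordinates give
$$e^{it\Delta}\varphi(x)=\frac1{4\pi}\int_0^\infty e^{-it\lambda}
\int_{S^1}e^{i\sqrt\lambda\,x\cdot\omega}
\hat\varphi(\sqrt\lambda\,\omega)\,d\omega\,d\lambda,$$
where $\hat\varphi$ is the unitary Fourier transform. By Plancherel's
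theorem in $t$ and the Cauchy--Schwarz inequality in $\omega$,
$$\sup_x\int_\R|e^{it\Delta}\varphi(x)|^2dt\lesssim
\int_0^\infty\!\!\int_{S^1}|\hat\varphi(\sqrt\lambda\,\omega)|^2
d\omega\,d\lambda=2\|\varphi\|_{L^2}^2.$$
Since $\la x\ra^{-s}\in L^2$, duality gives
$\|\int_0^\infty e^{-i\tau\Delta}g(\tau)d\tau\|_{L^2}\lesssim
\|g\|_{L^2_tL^{2,s}_x}$. Combining this with (A), we may apply (B) to the
continuous kernels $e^{(\kappa+i(t-\tau))\Delta}\in B(L^{2,s},L^6)$, with a
bound independent of $\kappa>0$. We then let $\kappa\downarrow0$ and use
Fatou's lemma. Forcing terms in $L^1_tL^2_x$ are covered by (A) and
Minkowski's inequality. Hence
\begin{equation}
\label{eq:free}
\Bigl\|\int_0^te^{i(t-\tau)\Delta}g(\tau)\,d\tau\Bigr\|_{L^3_tL^6_x}
\lesssim\|g\|_Y.
\end{equation}
Now $w$ solves $iw_t=-\Delta w+(Vw+F)$, and
$\|Vw\|_Y\lesssim\|w\|_{L^2_tL^{2,-s}_x}$. So (A), \eqref{eq:free} and
\eqref{eq:kato} give
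$\|w\|_{L^3_tL^6_x}\lesssim\|w_0\|_{L^2}+\|F\|_Y$.
\end{proof}

It remains to prove Lemma~\ref{lem:res}. Let $G_0$ be the operator with
kernel $-\frac1{2\pi}\log|x-y|$. Since $s>1$, it is a Hilbert--Schmidt
operator from $L^{2,s}$ to $L^{2,-s}$. Hypothesis (H3) is the following
condition of Jensen and Nenciu \cite{JN}, as used in \cite{Sch,Mi2}.

\begin{definition}
\label{def:NR}
Write $V=Ub^2$, where $b=|V|^{1/2}$, $U=1$ on $\{V\ge0\}$ and $U=-1$
elsewhere. Let $S$ be the orthogonal projection of $L^2$ onto
$\{b\}^\perp$. Zero is a \emph{regular point} of $L$ (neither a resonance
nor an eigenvalue) if $S(U+bG_0b)S$ is invertible on $SL^2$.
\end{definition}

\begin{proof}[Proof of Lemma \ref{lem:res}]
The kernel of $(-\Delta-\zeta)^{-1}$ is $\frac1{2\pi}K_0(k|x-y|)$, where
$k=\sqrt{-\zeta}$, $\Re k>0$, and $K_0$ is the modified Bessel function.
In the half-plane $\Re\xi>0$, $K_0(\xi)$ is bounded for $|\xi|\ge1$ and
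equals $-\log(\xi/2)-\gamma+O(|\xi|)$ for $|\xi|\le1$, where $\gamma$ is
Euler's constant. Fix $0<\beta<\min(1,s-1)$. Then
$|K_0(\xi)+\log(\xi/2)+\gamma|\lesssim|\xi|^\beta$ in the whole
half-plane. Thus, for $g\in L^{2,s}\subset L^1$,
\begin{equation}
\label{eq:R0}
(-\Delta-\zeta)^{-1}g=c(\zeta)\int g\,dx+G_\zeta g,\qquad
c(\zeta)=-\frac{\log(k/2)+\gamma}{2\pi},
\end{equation}
where the kernel of $G_\zeta-G_0$ is
$O(|k|^\beta\la x\ra^\beta\la y\ra^\beta)$. As $\zeta\to0$, we therefore
have $G_\zeta\to G_0$ in $B(L^{2,s},L^{2,-s})$, and $1/c(\zeta)\to0$.

Let $\zeta$ be small and nonreal, and let $\varphi\in L^{2,s}$. Put
$\psi=R(\zeta)\varphi$, $g=\varphi-V\psi\in L^{2,s}$ and
$a=c(\zeta)\int g\,dx$. Since $(-\Delta-\zeta)\psi=g$, formula
\eqref{eq:R0} says that $\psi=a+G_\zeta g$. Hence
\begin{equation}
\label{eq:A}
A_\zeta(g,a):=\Bigl(g+V(a+G_\zeta g),\ \int g\,dx-\frac a{c(\zeta)}\Bigr)
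=(\varphi,0).
\end{equation}
As $\zeta\to0$, the operators $A_\zeta$ converge in norm on
$L^{2,s}\times\C$ to
$$A_0(g,a)=\Bigl(g+V(a+G_0g),\ \int g\,dx\Bigr),$$
which is a compact perturbation of the identity.

We claim that $A_0$ is injective. Suppose that $A_0(g,a)=0$, and put
$q=-Ub(a+G_0g)\in L^2$. Then
$$g=bq,\qquad \la q,b\ra=\int g\,dx=0,\qquad (U+bG_0b)q=-ab.$$
By (H3), $q=0$. Hence $g=0$ and $aV=0$. Since $V\not\equiv0$ by (H2), we
get $a=0$, which proves the claim.

By the Fredholm alternative, $A_0$ is invertible. So there is a
$\delta\in(0,|E_*|/4)$ such that $A_\zeta^{-1}$ and $G_\zeta$ are
uniformly bounded for nonreal $|\zeta|\le2\delta$. For these $\zeta$,
\eqref{eq:A} gives
$$\|R(\zeta)\varphi\|_{L^{2,-s}}=\|a+G_\zeta g\|_{L^{2,-s}}
\lesssim|a|+\|g\|_{L^{2,s}}\lesssim\|\varphi\|_{L^{2,s}}.$$
By (C), the same bound for $R(\zeta)$ holds when $\Re\zeta\ge\delta$. In
both regions, $R(\zeta)-R(\zeta)P_c=(E_*-\zeta)^{-1}(1-P_c)$ is uniformly
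bounded on $L^2$. Every other $\zeta$ lies at distance at least $\delta$
from $[0,\infty)$, and there $\|R(\zeta)P_c\|_{B(L^2,L^2)}\le1/\delta$ by
(H2) and the spectral theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}
(1975), 151--218.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations},
Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to
filtrations, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CM1} S. Cuccagna and M. Maeda, A survey on asymptotic stability
of ground states of nonlinear Schr\"odinger equations II, Discrete Contin.
Dyn. Syst. Ser. S \textbf{14} (2021), 1693--1716.

\bibitem{CM2} S. Cuccagna and M. Maeda, A note on small data soliton
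selection for nonlinear Schr\"odinger equations with potential,
arXiv:2107.13878.

\bibitem{CT} S. Cuccagna and M. Tarulli, On asymptotic stability of
standing waves of discrete Schr\"odinger equation in $\mathbb Z$, SIAM J.
Math. Anal. \textbf{41} (2009), 861--885.

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Asymptotic
stability and completeness in the energy space for nonlinear Schr\"odinger
equations with small solitary waves, Int. Math. Res. Not. 2004, no.~66,
3559--3584.

\bibitem{JN} A. Jensen and G. Nenciu, A unified approach to resolvent
expansions at thresholds, Rev. Math. Phys. \textbf{13} (2001), 717--754.

\bibitem{K59} T. Kato, Growth properties of solutions of the reduced wave
equation with a variable coefficient, Comm. Pure Appl. Math. \textbf{12}
(1959), 403--425.

\bibitem{K66} T. Kato, Wave operators and similarity for some
non-selfadjoint operators, Math. Ann. \textbf{162} (1966), 258--279.

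\bibitem{K87} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst.
H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KZ} E. Kirr and A. Zarnescu, On the asymptotic stability of bound
states in 2D cubic Schr\"odinger equation, Comm. Math. Phys. \textbf{272}
(2007), 443--468.

\bibitem{Mi1} T. Mizumachi, Asymptotic stability of small solitons to 1D
NLS with potential, arXiv:math/0605031.

\bibitem{Mi2} T. Mizumachi, Asymptotic stability of small solitons for 2D
nonlinear Schr\"odinger equations with potential, J. Math. Kyoto Univ.
\textbf{47} (2007), 599--620; we refer to the version arXiv:math/0609323.

\bibitem{Mu} M. Murata, Asymptotic expansions in time for solutions of
Schr\"odinger-type equations, J. Funct. Anal. \textbf{49} (1982), 10--56.

\bibitem{Pe} H. Pecher, Solutions of semilinear Schr\"odinger equations in
$H^s$, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{67} (1997),
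259--296.

\bibitem{PW} C.-A. Pillet and C. E. Wayne, Invariant manifolds for a class
of dispersive, Hamiltonian, partial differential equations, J.
Differential Equations \textbf{141} (1997), 310--326.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{RoS} I. Rodnianski and W. Schlag, Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials, Invent.
Math. \textbf{155} (2004), 451--513.

\bibitem{Sch} W. Schlag, Dispersive estimates for Schr\"odinger operators
in dimension two, Comm. Math. Phys. \textbf{257} (2005), 87--117.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, Elementary linear algebra for
advanced spectral problems, Ann. Inst. Fourier \textbf{57} (2007),
2095--2141.

\bibitem{SmS} H. F. Smith and C. D. Sogge, Global Strichartz estimates for
nontrapping perturbations of the Laplacian, Comm. Partial Differential
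Equations \textbf{25} (2000), 2171--2183.

\bibitem{SW1} A. Soffer and M. I. Weinstein, Multichannel nonlinear
scattering for nonintegrable equations, Comm. Math. Phys. \textbf{133}
(1990), 119--146.

\bibitem{SW2} A. Soffer and M. I. Weinstein, Multichannel nonlinear
scattering for nonintegrable equations II. The case of anisotropic
potentials and data, J. Differential Equations \textbf{98} (1992),
376--390.

\end{thebibliography}
\end{document}
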